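\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\approx}
\newcommand{\Om}{\mathrm{\Omega}}
\newcommand{\La}{\mathrm{\Lambda}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf}
\newcommand{\pres}[2]{\langle #1\mid #2\rangle}

\begin{document}

\begin{frontmatter}

\title{Magnus's theorem for lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the word problem is decidable for every lattice-ordered group ($\ell$-group) defined by one equation or one inequality between group terms. This is the counterpart for $\ell$-groups of Magnus's theorem on one-relator groups. By a theorem of Glass and Gurevich, it fails if the relation may involve the lattice operations. We deduce that it is decidable whether a finite subset of a torsion-free one-relator group is positive for some right order, and that the computable right orders on such a group are dense in its space of right orders. The proof characterizes, by finite certificates, the finite configurations that occur in actions of a one-relator group on a chain.
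\end{abstract}

\begin{keyword}
Lattice-ordered groups, one-relator groups, word problem, right orders.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{s:intro}

A \emph{lattice-ordered group}, or \emph{$\ell$-group}, is a group with a lattice order that is invariant under multiplication on either side. These algebras form a variety in the signature $\wedge,\vee,\cdot,{}^{-1},\e$, so they can be specified by generators and relations. Questions about such presentations translate into questions about actions on chains (totally ordered sets) by means of the following theorem.

\begin{theorem}[Holland~\cite{Hol63}]\label{t:holland}
For each $\ell$-group $\m{L}$ there is a chain $\Om$ such that $\m{L}$ embeds into the $\ell$-group $\m{Aut}(\Om)$ of order-automorphisms of $\Om$, ordered pointwise.
\end{theorem}

Holland and McCleary~\cite{HM79} used this representation to solve the word problem for free $\ell$-groups, a problem later shown to be co-NP-complete~\cite{GM16}. For groups, the classical next step is the theorem of Magnus~\cite{Mag32} that the word problem is decidable when there is one defining relation. For $\ell$-groups, Glass and Gurevich~\cite{GG83} constructed a finitely generated one-relator example with undecidable word problem. However, the lattice operations allow any finite set of relators $r_1,\dots,r_k$ to be merged into the single relator $r_1\vee r_1^{-1}\vee\dots\vee r_k\vee r_k^{-1}$. The true counterpart of Magnus's theorem is therefore the case of one relation between \emph{group} terms.

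Presentations by group relations are closely tied to right orders. If the group $\m{G}=\pres{X}{R}$ is right-orderable, then the word problem for the $\ell$-group with the same presentation amounts to deciding which finite subsets of $\m{G}$ are positive for some right order~\cite{CM19}. This problem is decidable for free groups~\cite{HM79,CS09} and for finitely generated torsion-free nilpotent groups~\cite{BCM24}, and undecidable for some finitely presented right-orderable groups~\cite{BG09}. To the best of our knowledge, it has remained open for one-relator groups, even for closed orientable surface groups of genus at least two. We settle the problem for all relators, and also for inequalities:

\newtheorem*{tmain}{Theorem~\ref{t:main}}
\begin{tmain}
There is an algorithm that, given a finite set $X$, group terms $u,v$ over $X$, and an $\ell$-group term $f$ over $X$, decides whether $f=\e$ in the $\ell$-group $\pres{X}{u\eq v}$. The same holds for the $\ell$-group $\pres{X}{u\le v}$.
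\end{tmain}

\newtheorem*{tro}{Theorem~\ref{t:ro}}
\begin{tro}
There is an algorithm that, given a one-relator presentation of a torsion-free group $\m{G}$ and finitely many elements of $\m{G}$, decides whether they are all positive for some right order on $\m{G}$.
\end{tro}

A finitely presented right-orderable group with decidable word problem need not have any computable right order~\cite{Dar20}. For one-relator groups we obtain:

\newtheorem*{ccomp}{Corollary~\ref{c:computable}}
\begin{ccomp}
The computable right orders on a finitely generated torsion-free one-relator group are dense in its space of right orders.
\end{ccomp}

\noindent
The method also covers certain triangular systems of several relations (Theorem~\ref{t:triangular}) and yields a Freiheitssatz for $\ell$-groups (Corollary~\ref{c:frei}).

The algorithm for free $\ell$-groups rests on the fact that finitely many finite increasing partial maps, forming a \emph{diagram}, always extend to automorphisms of a chain. In the presence of a relator $w$, the extension must make $w$ fix every point, and this is an infinite condition. We replace it by a finite one. Fix a generator $x$ occurring in $w$, and cut the chain at finitely many points from which $w$ traces a closed path. Suppose that on each of the resulting intervals, in turn, $w$ uses $x$ on a stretch where $x$ is still unconstrained. Under a mild further condition, the equation $w\eq\e$ can then be solved for $x$, one interval at a time (Section~\ref{s:realize}). Conversely, every diagram that occurs in an action satisfying $w\eq\e$ can be enlarged to one of this form (Section~\ref{s:certify}).

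Several ingredients have precedents. Diagrams come from~\cite{HM79}. Singling out the highest occurrence of a generator in a relator is familiar from staggered and reducible presentations~\cite{LS77,How82} and from the stackings of Louder and Wilton~\cite{LW17}. Lexicographic refinements that preserve the strict inequalities of a finite configuration appear, for example, in~\cite{CGMS22}. Chen and Lodha~\cite{CL25} combine blow-ups of actions with the intermediate value theorem to close up one path of a relator, on the way to a Freiheitssatz for one-relator products of right-orderable groups (see also~\cite{GMW26}). Lemma~\ref{l:close} uses these two tools, but we need to close up all paths while respecting a prescribed diagram. Finally, our certificates are analogous to the laminar branched surfaces of Li~\cite{Li02}, where a finite condition guarantees that a lamination exists.

\section{From diagrams to actions}\label{s:realize}

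The aim of this section is to show that a relation can be imposed on an interval whenever one of its letters is suitably unconstrained there (Proposition~\ref{p:key}).

Let $Y$ be a finite alphabet and $Y^+\subseteq Y$. Let $\pi$ be a homomorphism from the free group over $Y$ to a countable right-orderable group $\m{G}$ such that $\pi(y)=\e$ for all $y\in Y^+$. The letters in $Y^+$ are needed only to treat inequalities. \emph{Words} are strings of symbols $y^{\pm1}$ with $y\in Y$, not necessarily reduced, and maps act on the right.

A \emph{$Y$-chain} is a chain with an order-automorphism $p\mapsto py$ for each $y\in Y$, such that $p\le py$ whenever $y\in Y^+$. A \emph{diagram} is a finite non-empty chain $D$ with a strictly increasing partial map $p\mapsto py$ for each $y\in Y$, again with $p\le py$ whenever $y\in Y^+$ and $py$ is defined. In both cases, the pair $\langle p,py\rangle$ is a \emph{$y$-edge} with \emph{source} $p$. Reading a word $v$ from a point $p$, with inverse letters traversing edges backwards, gives the \emph{path} of $v$ from $p$. If the path exists, its end is denoted by $pv$. A diagram or $Y$-chain \emph{extends} $D$ if it contains $D$ as a subchain and contains all edges of $D$. Every diagram is extended by some $Y$-chain: embed it in $\R$, interpolate linearly between the edges of each letter, and continue by translations.

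A \emph{band} of $D$ is a triple $(\alpha,\beta,v)$, where $\alpha<\beta$ in $D$ and $v$ is a word such that $\pi(v)=\e$ and $\alpha v=\alpha$, $\beta v=\beta$ in $D$. A \emph{system} is a pair $(D,K)$, where $K$ is a finite set of bands of $D$. A \emph{realization} of $(D,K)$ is a $Y$-chain extending $D$ in which $v$ fixes $[\alpha,\beta]$ pointwise for every $(\alpha,\beta,v)\in K$. A system is \emph{realizable} if it has a realization.

\begin{lemma}\label{l:real}
Every realizable system $(D,K)$ has a realization on $\R$ with the following property. If $d\in D$ and $a$ is a word with $da=d$ and $\pi(a)\ne\e$, then on each side of $d$, and arbitrarily close to it, there are points $q,q'$ with $qa<q$ and $q'a>q'$.
\end{lemma}
\begin{proof}
Let $\Om$ be a realization. Restricting to the orbits of the points of $D$, we may assume that $\Om$ is countable. Choose a right order on $\m{G}$, and let $\La_0$ be the ordinal sum of this chain and its dual, with $\m{G}$ acting on both by right multiplication. Each $g\ne\e$ moves some point of $\La_0$ up and some point down. Order $\La_1:=\Z\times\La_0\times\Q$ lexicographically, with $\m{G}$ acting on the middle coordinate. Let $\La$ be the ordinal sum of $\La_1$, a fixed point $o$, and another copy of $\La_1$. Then each $g\ne\e$ moves points both up and down arbitrarily close to $o$ on each side.

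Order $\Om\times\La$ lexicographically, set $\langle p,\lambda\rangle y:=\langle py,\lambda\pi(y)\rangle$, and identify $p\in\Om$ with $\langle p,o\rangle$. Since $\pi$ sends the letters of $Y^+$ and the words of the bands to $\e$, this is a realization of $(D,K)$. It is countable and dense, with no endpoints, so it is order-isomorphic to $\Q$. The continuous extension of the action to $\R$ is as required.
\end{proof}

Now fix a letter $x\in Y\setminus Y^+$. To each occurrence of $x^{\pm1}$ in a word $v$ we associate an \emph{$x$-prefix} $u$ of $v$: the prefix just before the occurrence if it is $x$, and the prefix ending with the occurrence if it is $x^{-1}$. We regard these prefixes as indexed by the occurrences. The $x$-edges on the path of $v$ from $p$ then have sources $pu$, where $u$ ranges over the $x$-prefixes. We call $v$ \emph{$x$-reduced} if $\pi(v)=\e$ and
\[
\pi(a)\ne\e\quad\text{whenever $x^{\eps}ax^{-\eps}$, $\eps=\pm1$, is a subword of a cyclic permutation of $v$.}
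\]
This property is preserved by cyclic permutation and inversion.

An \emph{$x$-gap} of $D$ is an open interval $(s,t)$ between two consecutive sources of $x$-edges of $D$. Let $B=(\alpha,\beta,v)$ be a band and $u$ an $x$-prefix of $v$. As $\alpha u<\beta u$ are sources of $x$-edges, exactly one of
\[
\beta u\le s,\qquad t\le\alpha u,\qquad \alpha u\le s<t\le\beta u
\]
holds. In the third case we say that $u$ \emph{crosses} the gap. The band $B$ \emph{avoids} the gap if no $x$-prefix crosses it. It \emph{owns} the gap if $\alpha u=s$ and $\beta u=t$ for some $x$-prefix $u$, and at least one of the following holds:
\begin{enumerate}
\item[$(\uparrow)$] $\beta u=t$ for every crossing prefix $u$;
\item[$(\downarrow)$] $\alpha u=s$ for every crossing prefix $u$.
\end{enumerate}
If both hold, we say that $B$ is \emph{tied} at the gap. Reversing the order interchanges $(\uparrow)$ and $(\downarrow)$.

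We first show that, for a tied band, a closed path can be made to pass through any prescribed point of the gap or of its image.

\begin{lemma}\label{l:close}
Let $(D,K)$ be realizable, and let $(\alpha,\beta,v)$ be a band of $D$ with $v$ $x$-reduced. Suppose that this band is tied at an $x$-gap $(s,t)$ avoided by all bands in $K$. Let $u$ be a crossing prefix, and let $r\in D$ satisfy $s<r<t$ (respectively, $sx<r<tx$). Then $(D,K)$ has a realization containing a point $p\in(\alpha,\beta)$ such that $pv=p$ and $pu=r$ (respectively, $pux=r$).
\end{lemma}
\begin{proof}
Take a realization on $\R$ as in Lemma~\ref{l:real}, and consider the real intervals $I_1:=(s,t)$ and $I_{-1}:=(sx,tx)$. No $x$-edge with source in $I_1$ belongs to $D$, or is used by a band in $K$ at any point of its interval. We may therefore replace $x$ on $I_1$ by any increasing homeomorphism $h\colon I_1\to I_{-1}$ and still have a realization.

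Read $v$ cyclically, forwards or backwards, starting with the occurrence associated with $u$. Choose the direction so that the first letter is $x$ in the first case of the lemma and $x^{-1}$ in the second. This gives a word
\[
z=x^{\eps_1}a_1x^{\eps_2}a_2\cdots x^{\eps_N}a_N,
\]
where the displayed letters are the occurrences whose prefixes cross the gap, and $r\in I_{\eps_1}$. Put $\eps_{N+1}:=\eps_1$. Since the band is tied, $a_i$ maps $I_{-\eps_i}$ onto $I_{\eps_{i+1}}$. It does so without using any $x$-edge with source in $I_1$, so this map is independent of $h$. It suffices to find $h$ such that $rz=r$, since we can then take $p:=ru^{-1}$ (respectively, $p:=r(ux)^{-1}$).

We first find $h$ with $rz<r$. For $\kappa\in I_1\times I_{-1}$, write $\kappa(1)$ and $\kappa(-1)$ for the two coordinates. We construct pairs $\kappa_1,\dots,\kappa_N$, strictly decreasing in both coordinates, such that
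\[
\kappa_1(\eps_1)=r,\qquad \kappa_{i+1}(\eps_{i+1})=\kappa_i(-\eps_i)a_i\quad(i<N),\qquad \kappa_N(-\eps_N)a_N<r.
\]
Suppose that $\kappa_i(\eps_i)$ has been determined and, if $i>1$, lies below $\kappa_{i-1}(\eps_i)$. We choose $q=\kappa_i(-\eps_i)$ near the left end of $I_{-\eps_i}$, and in particular below $\kappa_{i-1}(-\eps_i)$ if $i>1$. There are three cases:
\begin{enumerate}
\item $i<N$ and $\eps_{i+1}=\eps_i$. Then $qa_i<\kappa_i(\eps_i)$ for all $q$ near enough to the left end.
\item $i<N$ and $\eps_{i+1}=-\eps_i$. Then $a_i$ fixes the left end of $I_{-\eps_i}$, which belongs to $D$. Also $\pi(a_i)\ne\e$, since $v$ is $x$-reduced. By Lemma~\ref{l:real}, we can choose $q$ with $qa_i<q$.
\item $i=N$. Then $qa_N<r$ for all $q$ near enough to the left end.
\end{enumerate}
In the first two cases $qa_i<\kappa_i(\eps_{i+1})$, so the construction can continue. Any increasing homeomorphism $h_0$ whose graph contains $\kappa_1,\dots,\kappa_N$ gives $rz<r$.

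Working near the right ends instead, we obtain $h_1$ giving $rz>r$. For $0\le\theta\le1$, the map $h_\theta:=(1-\theta)h_0+\theta h_1$ is an increasing homeomorphism from $I_1$ onto $I_{-1}$, and the corresponding value of $rz$ depends continuously on $\theta$. Hence $rz=r$ for some $\theta$.
\end{proof}

\begin{proposition}\label{p:key}
Let $(D,K)$ be realizable, and let $B=(\alpha,\beta,v)$ be a band of $D$ with $v$ $x$-reduced. If $B$ owns an $x$-gap that is avoided by all bands in $K$, then $(D,K\cup\{B\})$ is realizable.
\end{proposition}
\begin{proof}
We use induction on the number $N$ of crossing prefixes, for all choices of $Y$, $Y^+$, and $\pi$ at once. If $p$ is a point of a realization with $pv=p$, we write $D[p]$ for $D$ together with the points and edges of the path of $v$ from $p$. The first step reduces the problem to tied bands.

\medskip\noindent
\emph{Claim.} Let $(D,K)$ and $B$ be as in the proposition, with gap $(s,t)$ and $N$ crossing prefixes. Suppose that $(\uparrow)$ holds and $B$ is not tied. Then $(D,K)$ has a realization containing a point $c\in(\alpha,\beta)$ such that $v$ fixes $[\alpha,c]$ pointwise and $cu$ has the same value for all crossing prefixes $u$.

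\medskip\noindent
\emph{Proof of the claim.} Choose a crossing prefix $u_0$ with $\alpha u_0$ minimal. Then $\alpha u_0<s$, and $N\ge2$ because some crossing prefix sends $\alpha$ to $s$. Add a new letter $x'$ to $Y$, leaving $Y^+$ unchanged, and put $\pi(x'):=\pi(x)$. Let $D'$ be $D$ with an $x'$-edge added for each $x$-edge, and let
\[
K':=K\cup\{(\alpha u_0,\,s,\,x'x^{-1})\}.
\]
The system $(D',K')$ is realizable, by letting $x'$ act as $x$, and all its bands avoid $(s,t)$. Obtain $v'$ from $v$ by changing $x$ to $x'$ in the occurrence associated with $u_0$, and let $u_0'$ be the corresponding prefix of $v'$. Then $v'$ is $x$-reduced, and $(\alpha,\beta,v')$ owns $(s,t)$ with $N-1$ crossing prefixes. By the induction hypothesis, $(D',K')$ has a realization in which $v'$ fixes $[\alpha,\beta]$ pointwise.

Since $\alpha u_0'<s<\beta u_0'$, there is $p_1\in(\alpha,\beta)$ with $p_1u_0'=s$. For $q\in[\alpha,p_1]$, the only $x'$-edge on the path of $v'$ from $q$ has its source in $[\alpha u_0,s]$, where $x'$ agrees with $x$. So $v$ fixes $[\alpha,p_1]$ pointwise, and $p_1u_0=s$. Forgetting $x'$, we see that
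\[
(D[p_1],\,K\cup\{(\alpha,p_1,v)\})
\]
is realizable. Let $s_1$ be the largest of the points $p_1u$ with $u$ crossing. Then $s<s_1<t$, and $p_1u\notin(s,t)$ for all other $x$-prefixes $u$. Hence $(s_1,t)$ is an $x$-gap of $D[p_1]$. It is avoided by $(\alpha,p_1,v)$ and by the bands in $K$. The band $(p_1,\beta,v)$ owns it, satisfies $(\uparrow)$, and has the same crossing prefixes as $B$.

We repeat this construction for as long as the remaining band is not tied. This produces an increasing sequence of realizable systems, points $\alpha=p_0<p_1<\dots<\beta$, and gaps $(s_j,t)$, where $s_j$ is the largest of the points $p_ju$ with $u$ crossing. If some $(p_j,\beta,v)$ is tied, we take $c:=p_j$.

Otherwise the sequence is infinite. At step $j$, a crossing prefix with minimal value $p_ju$ is raised to $p_{j+1}u=s_j$, and no value ever decreases. Therefore
\begin{equation}\label{e:catch}
p_ju\le s_j\le p_{j+N}u\qquad\text{for all $j$ and all crossing prefixes $u$.}
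\end{equation}
Being a realization of a system is a first-order condition in a language with constants for the points of the diagram. By the compactness theorem, a single $Y$-chain $\Om$ realizes all the systems in our sequence.

Now pass to the $Y$-chain of all initial segments of $\Om$, ordered by inclusion, identifying $p$ with $\{q\in\Om\mid q\le p\}$. A word that fixes a closed interval of $\Om$ pointwise also fixes every initial segment between its endpoints, so this is again a realization. Let $c$ be the union of the segments $p_j$. Then $\alpha<c<\beta$, and $v$ fixes $[\alpha,c]$ pointwise. By~\eqref{e:catch}, $cu$ is the union of the segments $s_j$ for every crossing prefix $u$. This proves the claim.

\medskip
In the situation of the claim, $(D[c],K\cup\{(\alpha,c,v)\})$ is realizable. Moreover, $(c,\beta,v)$ is tied at the gap $(cu,t)$, with $N$ crossing prefixes, and this gap is avoided by $(\alpha,c,v)$ and by the bands in $K$. The same argument, with the two ends of the band interchanged, applies when $(\downarrow)$ holds.

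Define a \emph{state} to be a realizable system $(D^*,K^*)$, where $D^*$ extends $D$ and $K\subseteq K^*$, together with finitely many further bands of $D^*$, called \emph{pending}, such that:
\begin{enumerate}
\item[(i)] the pending bands and the bands added to $K$ all have word $v$, and their intervals form a subdivision of $[\alpha,\beta]$;
\item[(ii)] each pending band owns an $x$-gap with $N$ crossing prefixes, and this gap is avoided by the bands in $K^*$ and by all other pending bands.
\end{enumerate}
Initially, $B$ is the only pending band. Suppose that we subdivide a pending band $B'$ at a point whose path is added to the diagram, and choose any new gaps inside the gap of $B'$. Since $B'$ avoids the gaps of the other pending bands, these remain gaps and are avoided by the two pieces of $B'$. Also, every band that avoided the gap of $B'$ avoids the new gaps. So (ii) need only be checked for the two pieces against each other. In particular, by applying the claim to each pending band in turn, we can pass from any state to one in which all pending bands are tied.

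Consider such a state, a point $r\in D^*$, and a symbol $y^{\pm1}$ for which $ry^{\pm1}$ is undefined in $D^*$. We show that it becomes defined in a later state. Take any realization of $(D^*,K^*)$. If the required edge of this realization is not an $x$-edge with source in the gap of a pending band, we just add it to $D^*$.

Otherwise, let $(\alpha',\beta',v)$ be the pending band concerned and $(s',t')$ its gap. Lemma~\ref{l:close} gives a realization and a point $p\in(\alpha',\beta')$ with $pv=p$ such that $ry^{\pm1}$ is defined in $D^*[p]$. Let $m$ and $M$ be the least and greatest of the points $pu$ with $u$ crossing. In $D^*[p]$, the band $(\alpha',p,v)$ owns $(s',m)$ and satisfies $(\downarrow)$, while $(p,\beta',v)$ owns $(M,t')$ and satisfies $(\uparrow)$. Each has $N$ crossing prefixes and avoids the gap of the other. So we again have a state, and we can make its pending bands tied.

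Scheduling these steps in the usual way, we obtain an increasing sequence of states such that the union $\Om$ of their diagrams is a $Y$-chain. Every path in $\Om$ lies in the diagram of some state. As all states are realizable, $\Om$ is a realization of $(D,K)$. Finally, let $p\in[\alpha,\beta]$ in $\Om$, and choose a state whose diagram contains the path of $v$ from $p$. Then $p$ is not interior to a pending band, since otherwise its path would contain an $x$-edge with source in the gap of that band. By (i), $p$ is an endpoint of a pending band or lies in the interval of a band in $K^*$ with word $v$. In either case $pv=p$.
\end{proof}

\section{From actions to diagrams}\label{s:certify}

We now show that the bands required by Proposition~\ref{p:key} can be found in any action that satisfies the relations. This yields a finite criterion for a diagram to occur in such an action (Theorem~\ref{t:certificate}). The main step concerns only finite families of homeomorphisms of an interval.

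Let $U$ be a non-empty finite family of increasing homeomorphisms of $[0,1]$. Put $\tau(p):=\max\{pu\mid u\in U\}$, so that $\tau$ is also an increasing homeomorphism, and write $CU:=\{pu\mid p\in C,\ u\in U\}$. Given a finite set $E\subseteq[0,1]$, an \emph{$E$-subdivision} of $[a,b]\subseteq[0,1]$ is a finite set $C\subseteq[a,b]$ containing $a$ and $b$ such that, for any consecutive points $\alpha<\beta$ of $C$, some $u\in U$ satisfies:
\begin{enumerate}
\item[(S1)] $\alpha u=\tau(\alpha)$, and $(\alpha u,\beta u)$ contains no point of $E\cup CU$;
\item[(S2)] either $\beta u=\tau(\beta)$, or every $u'\in U$ satisfies $\alpha u'=\alpha u$ or $\beta u'\le\alpha u$.
\end{enumerate}
Note that the interval in (S1) is contained in $(\tau(a),\tau(b))$.

\begin{lemma}\label{l:subdivide}
For all $U$ and $E$ as above, every interval $[a,b]\subseteq[0,1]$ with $a<b$ has an $E$-subdivision.
\end{lemma}
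\begin{proof}
Call an interval \emph{good} if it has an $E$-subdivision for every finite $E$. If $C_2$ is an $E$-subdivision of $[b,c]$ and $C_1$ is an $(E\cup C_2U)$-subdivision of $[a,b]$, then $C_1\cup C_2$ is an $E$-subdivision of $[a,c]$, because no point of $C_1U$ exceeds $\tau(b)$. In particular, the union of two adjacent good intervals is good.

We use induction on the size of $U$. Let $F$ be the closed set of points at which all members of $U$ agree. We treat three cases in turn.

\smallskip\noindent
\emph{Case 1: $[a,b]\cap F=\emptyset$.} For $c\in[a,b]$, the subfamily $T:=\{u\in U\mid cu=\tau(c)\}$ is non-empty and proper. Choose an interval neighbourhood $V$ of $c$ such that $pu'<qu$ for all $p,q\in V$, $u\in T$, and $u'\in U\setminus T$. An $E$-subdivision of a closed subinterval of $V$ with respect to $T$ is then also one with respect to $U$. By the induction hypothesis, all closed subintervals of $V$ are good. By compactness, $[a,b]$ can be cut into finitely many good intervals, so it is good.

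\smallskip\noindent
\emph{Case 2: $(a,b)\cap F=\emptyset$.} Cutting at an interior point and using Case~1, we may assume that exactly one endpoint lies in $F$. Fix $E$.

If $b\in F$, choose $d\in(a,b)$ such that $(\tau(d),\tau(b))$ misses $E$. Then $\{d,b\}$ is an $E$-subdivision of $[d,b]$, as witnessed by any $u$ with $du=\tau(d)$. Since $[a,d]$ is good by Case~1, we obtain an $E$-subdivision of $[a,b]$.

If $a\in F$, choose $d\in(a,b)$ such that $(\tau(a),\tau(d))$ misses $E$. By Case~1, $[d,b]$ has an $E$-subdivision $C$. Choose $u\in U$ with $du$ \emph{minimal}. Then $(au,du)$ misses $E$, $\{a\}U$, and $CU$, and the second alternative of (S2) holds since $a\in F$. So $\{a,d\}$ is an $(E\cup CU)$-subdivision of $[a,d]$, and $\{a\}\cup C$ is an $E$-subdivision of $[a,b]$.

\smallskip\noindent
\emph{Case 3: $[a,b]$ is arbitrary.} Cutting at the first and last points of $F$ in $[a,b]$ and using Case~2, we may assume that $a,b\in F$. Fix $E$, and mark $a$ and $b$. For each of the finitely many $p\in[a,b]$ with $\tau(p)\in E$, also mark the greatest point of $F\cap[a,p]$ and the least point of $F\cap[p,b]$.

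Let $a'<b'$ be consecutive marked points. If $(\tau(a'),\tau(b'))$ misses $E$, then $\{a',b'\}$ is an $E$-subdivision of $[a',b']$. Otherwise $(a',b')$ misses $F$, and $[a',b']$ has an $E$-subdivision by Case~2. Since $a',b'\in F$, every member of $U$ maps $[a',b']$ onto $[\tau(a'),\tau(b')]$. These image intervals have disjoint interiors, so the union of the subdivisions is an $E$-subdivision of $[a,b]$.
\end{proof}

Let $Y$, $Y^+$, and $\pi$ be as in Section~\ref{s:realize}. Call words $w_1,\dots,w_k$ \emph{triangular} with respect to letters $x_1,\dots,x_k\in Y\setminus Y^+$ if, for each $j$, the word $w_j$ is $x_j$-reduced and $x_j$ occurs in $w_j$ but in none of $w_1,\dots,w_{j-1}$. This is the shape of Howie's reducible presentations~\cite{How82}, and the main case for us is $k=1$. A \emph{model} is a $Y$-chain on which every $w_j$ acts trivially.

A \emph{certificate} is a diagram whose least and greatest elements $0<1$ are fixed by every letter, together with a finite sequence of bands with words among $w_1,\dots,w_k$, such that:
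\begin{enumerate}
\item[(C1)] for each $j$, there are points $0=p_0<\dots<p_l=1$ such that the bands with word $w_j$ are $(p_{i-1},p_i,w_j)$ for $1\le i\le l$;
\item[(C2)] each band with word $w_j$ owns an $x_j$-gap that is avoided by all earlier bands in the sequence.
\end{enumerate}
These conditions can be checked by inspection. In particular, no computation in $\m{G}$ is needed, as $\pi(w_j)=\e$ holds by assumption.

\begin{example}
Let $w_1=xyx^{-1}y$ be the Klein bottle relator, with $x_1=x$, $Y^+=\emptyset$, and $\pi$ the quotient map onto the Klein bottle group. The $x$-prefixes are the empty word and $xyx^{-1}$. Consider the diagram $0<a<b<c<d<1$ in which both letters fix $0$ and $1$, and
\[
ax=c,\qquad bx=d,\qquad ay=b,\qquad dy=c.
\]
The path of $w_1$ from $b$ is $b,d,c,a,b$, and the $x$-gaps are $(0,a)$, $(a,b)$, and $(b,1)$. The band $(0,b,w_1)$ owns $(0,a)$, satisfying $(\downarrow)$, and avoids $(b,1)$. The band $(b,1,w_1)$ owns $(b,1)$, satisfying $(\uparrow)$. In this order, the two bands form a certificate. By the next theorem, the group therefore has an action in which both $x$ and $y$ move the point $a$ up.
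\end{example}

\begin{theorem}\label{t:certificate}
Let $w_1,\dots,w_k$ be triangular. A diagram $D_0$ is extended by a model if and only if it is extended by the diagram of a certificate.
\end{theorem}
\begin{proof}
Let $D$ be the diagram of a certificate extending $D_0$. The system $(D,\emptyset)$ is realizable. By (C2) and Proposition~\ref{p:key}, we can add the bands one at a time while preserving realizability. In a realization of the final system, the interval $[0,1]$ is invariant under all letters, and by (C1) it is a model.

Conversely, suppose that a model extends $D_0$. Adjoin new least and greatest points $0$ and $1$, fixed by all letters, to both the model and $D_0$. Applying Lemma~\ref{l:real} to the bands $(0,1,w_j)$, we may assume that the model is the real interval $[0,1]$.

We enlarge the diagram inside this model, treating $j=k,k-1,\dots,1$ in turn. Let $U_j$ be the family of homeomorphisms given by the $x_j$-prefixes of $w_j$, and let $E_j$ be the set of sources of $x_j$-edges in the diagram constructed so far. By Lemma~\ref{l:subdivide}, $[0,1]$ has an $E_j$-subdivision $C_j$ with respect to $U_j$. Add the paths of $w_j$ from all points of $C_j$. The remaining steps add no $x_j$-edges, so the set of sources of $x_j$-edges in the final diagram is $E_j\cup C_jU_j$.

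Take the bands $(\alpha,\beta,w_j)$ for consecutive points $\alpha<\beta$ of $C_j$, ordered first by increasing $j$ and then from left to right. Then (C1) holds. Given such a band, choose $u\in U_j$ satisfying (S1) and (S2). By (S1), $(\alpha u,\beta u)$ is an $x_j$-gap. The band owns it, since the two alternatives of (S2) imply $(\uparrow)$ and $(\downarrow)$, respectively. An earlier band $(\alpha',\beta',w_j)$ avoids this gap because $\beta'u'\le\tau(\alpha)=\alpha u$ for all $u'\in U_j$. A band with word $w_i$, $i<j$, avoids it because $x_j$ does not occur in $w_i$. Hence (C2) holds.
\end{proof}

\section{Lattice-ordered groups with one group relation}\label{s:word}

Here we derive the decidability results for $\ell$-groups, first for triangular words (Theorem~\ref{t:triangular}) and then for an arbitrary single relation between group terms (Theorem~\ref{t:main}).

\begin{theorem}\label{t:triangular}
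If $w_1,\dots,w_k$ are triangular, then the $\ell$-group
\[
\m{L}=\pres{Y}{w_1\eq\e,\ \dots,\ w_k\eq\e,\ \e\le y\ \ (y\in Y^+)}
\]
has a decidable word problem. The algorithm is uniform in the presentation and the letters $x_1,\dots,x_k$, and does not require $\pi$ as input.
\end{theorem}
\begin{proof}
Any $\ell$-group term $f$ can be effectively rewritten as $\bigvee_i\bigwedge_jf_{ij}$, where the $f_{ij}$ are words. Every model $\Om$ determines a homomorphism $\m{L}\to\m{Aut}(\Om)$, and by Theorem~\ref{t:holland} one of these is injective. So $f\ne\e$ in $\m{L}$ if and only if some model contains a point $p$ such that
\begin{equation}\label{e:moved}
\max_i\min_j\,pf_{ij}\ne p.
\end{equation}
This condition depends only on the diagram formed by $p$ and the paths of the $f_{ij}$ from $p$. By Theorem~\ref{t:certificate}, $f\ne\e$ if and only if some certificate contains a point $p$ for which all $pf_{ij}$ are defined and~\eqref{e:moved} holds.

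Now search in parallel for such a certificate and for an equational derivation of $f\eq\e$ from the $\ell$-group axioms and the defining relations. Exactly one of the two searches succeeds.
\end{proof}

For example, the theorem applies to the relations $t^{-1}x_jt\eq x_ju_j$ $(1\le j\le k)$, where $u_j$ is a word over $x_1,\dots,x_{j-1}$. These are the relations of the mapping torus of a triangular automorphism of a free group. It suffices to take $\pi$ with values in $\Z$, sending $t$ to $1$ and each $x_j$ to $0$.

For an arbitrary single relator, the required homomorphism is supplied by the following classical results.

\begin{theorem}\label{t:classical}
Let $w$ be a non-empty cyclically reduced word over $X$, and let $\m{G}$ be the group $\pres{X}{w}$.
\begin{enumerate}
\item[\rm(a)] {\rm(Weinbaum~\cite{Wei72})} No proper non-empty subword of a cyclic permutation of $w$ represents the identity of $\m{G}$.
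\item[\rm(b)] {\rm(Brodski\u{\i}~\cite{Bro84}; see also~\cite{How82})} If $w$ is not a proper power, then $\m{G}$ is locally indicable, and hence right-orderable by~\cite{BH72}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:main}
There is an algorithm that, given a finite set $X$, group terms $u,v$ over $X$, and an $\ell$-group term $f$ over $X$, decides whether $f=\e$ in the $\ell$-group $\pres{X}{u\eq v}$. The same holds for the $\ell$-group $\pres{X}{u\le v}$.
\end{theorem}
\begin{proof}
The relation is equivalent to $w\eq\e$ or $w\le\e$, where $w:=uv^{-1}$. Both conditions are invariant under conjugating $w$. By Theorem~\ref{t:holland}, they are also unchanged when $w$ is replaced by a positive power, or by a root. We may therefore assume, effectively, that $w$ is either empty, or cyclically reduced and not a proper power. If $w$ is empty, Theorem~\ref{t:triangular} applies with $k=0$.

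Otherwise, choose a letter $x$ occurring in $w$, and let $\pi$ be the quotient map onto the group $\pres{X}{w}$, which is right-orderable by Theorem~\ref{t:classical}(b). If $x^\eps ax^{-\eps}$ is a subword of a cyclic permutation of $w$, then $a$ is a proper subword, and it is non-empty since $w$ is cyclically reduced. By Theorem~\ref{t:classical}(a), $\pi(a)\ne\e$. So $w$ is $x$-reduced.

For the relation $w\eq\e$, apply Theorem~\ref{t:triangular} with $Y:=X$, $Y^+:=\emptyset$, and $w_1:=w$. For the relation $w\le\e$, take a new letter $g$, and let $Y:=X\cup\{g\}$, $Y^+:=\{g\}$, $\pi(g):=\e$, and $w_1:=wg$. Since $\pi(g)=\e$, the word $w_1$ is also $x$-reduced. The $\ell$-group $\pres{Y}{wg\eq\e,\ \e\le g}$ is isomorphic to $\pres{X}{w\le\e}$ by an isomorphism fixing $X$, so Theorem~\ref{t:triangular} applies again.
\end{proof}

Certificates with just one band give an analogue of Magnus's Freiheitssatz.

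\begin{corollary}\label{c:frei}
Let $w$ be a cyclically reduced word over a finite set $X$ in which the letter $x$ occurs. In each of the $\ell$-groups $\pres{X}{w\eq\e}$ and $\pres{X}{w\le\e}$, the set $X\setminus\{x\}$ freely generates a free $\ell$-group.
\end{corollary}
\begin{proof}
The second $\ell$-group maps onto the first, so it is enough to consider $w\eq\e$. As above, we may assume that $w$ is not a proper power, and then $w$ is $x$-reduced. Let $f$ be non-trivial in the free $\ell$-group over $X\setminus\{x\}$. By Theorem~\ref{t:holland}, some diagram with no $x$-edges contains a point satisfying~\eqref{e:moved}. Adjoin endpoints $0$ and $1$ fixed by all letters. The band $(0,1,w)$ is tied at the $x$-gap $(0,1)$, and so gives a certificate. By Theorem~\ref{t:certificate}, $f\ne\e$ in $\pres{X}{w\eq\e}$.
\end{proof}

\section{Right orders on one-relator groups}\label{s:orders}

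We finish by translating Theorem~\ref{t:main} into statements about groups. A \emph{right order} on a group $\m{G}$ is a total order that is invariant under right multiplication. The \emph{space of right orders} has one basic open set for each finite $S\subseteq G$, consisting of the right orders for which $\e<s$ for all $s\in S$. Recall that a one-relator group is torsion-free if and only if its relator is trivial or is not a proper power (see~\cite{LS77}). Torsion-free one-relator groups are therefore right-orderable, by Theorem~\ref{t:classical}(b) and the right-orderability of free groups.

\begin{theorem}\label{t:ro}
There is an algorithm that, given a one-relator presentation of a torsion-free group $\m{G}$ and finitely many elements of $\m{G}$, decides whether they are all positive for some right order on $\m{G}$.
\end{theorem}
\begin{proof}
Let $\m{G}=\pres{X}{w}$ with $X$ finite, and let the elements be given by words $s_1,\dots,s_n$, where $n\ge1$. We claim that the required order exists if and only if $s_1\wedge\dots\wedge s_n\not\le\e$ in the $\ell$-group $\pres{X}{w\eq\e}$. This is an instance of a correspondence proved in~\cite{CM19}; we include the short argument.

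By Theorem~\ref{t:holland}, the inequality fails if and only if $\m{G}$ acts on a chain containing a point $p$ with $p<ps_i$ for all $i$. Given a suitable right order, the action of $\m{G}$ on itself has this property with $p=\e$. Conversely, given such an action, fix any right order $\le_0$ on $\m{G}$, and define
\[
g<h\ :\Longleftrightarrow\ pg<ph,\ \text{ or }\ pg=ph\text{ and }g<_0h.
\]
This is a right order for which every $s_i$ is positive. The result now follows from Theorem~\ref{t:main}, applied to $f:=(s_1\wedge\dots\wedge s_n)\vee\e$.
\end{proof}

A right order on a finitely generated group is \emph{computable} if the set of words representing positive elements is decidable.

\begin{corollary}\label{c:computable}
The computable right orders on a finitely generated torsion-free one-relator group are dense in its space of right orders.
\end{corollary}
\begin{proof}
Call a finite set of words \emph{consistent} if its members are all positive for some right order. Starting with a consistent set $S$, run through all words $g$ in turn. Add $g$ to the current set if the result is consistent, and otherwise add $g^{-1}$ if that result is consistent. If neither is, then $g=\e$ in the group and we add nothing. By Theorem~\ref{t:ro}, this process is effective. It determines the sign of every word, and any finitely many of these signs agree with some right order. The signs therefore define a computable right order for which all members of $S$ are positive.
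\end{proof}

\noindent
In particular, every isolated right order on such a group is computable. Theorem~\ref{t:ro} and Corollary~\ref{c:computable} apply, for instance, to all torsion-free closed surface groups, Baumslag--Solitar groups, and groups of torus knots and two-bridge knots. By passing to inverses, they hold equally for left orders.

Our argument gives no explicit bound on the size of a certificate, since the proof of Lemma~\ref{l:subdivide} uses compactness. We do not know whether the problem in Theorem~\ref{t:ro} belongs to NP for closed surface groups, as it does for free groups.

\end{document}
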